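\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dd}{\,\mathrm{d}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\begin{document}

\title[A rigidity theorem for Strichartz maximisers]{A rigidity theorem for Strichartz maximisers, uniform in the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaussians are conjectured to be the only maximisers of the Strichartz estimate for the Schr\"odinger equation, and there is a parallel conjecture for the one-sided wave propagator. We prove that a maximiser whose relative distance from the conjectured family is at most an absolute constant belongs to that family. This holds for both equations, in every dimension and without any symmetry assumption. For the Schr\"odinger equation in three and four spatial dimensions, a maximiser is a Gaussian as soon as two fifths, respectively one third, of its mass lies along a Gaussian. The conjectures themselves are not settled here.
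\end{abstract}

\maketitle

\section{Introduction}

For the Schr\"odinger equation on $\R^{d+1}$ with $d=1,2$, Foschi \cite{F} and Hundertmark--Zharnitsky \cite{HZ} proved that
\begin{equation}\label{conj}
\|e^{it\Delta}f\|_{L^p(\R^{d+1})}^p\leq\frac12\Big(1+\frac2d\Big)^{-\frac d2}\|f\|_{L^2(\R^d)}^p,\qquad p=2+\frac4d,
\end{equation}
with equality precisely for Gaussians. The same is conjectured in every dimension \cite[Conjecture 1.7]{HZ}. Foschi also found the maximisers for the one-sided wave propagator when $d=2,3$, and again his description is expected to persist. These proofs depend on $p$ being an even integer. Our purpose is to show, for arbitrary $d$, that any maximiser other than the expected ones must lie far from all of them.

We treat the two equations together. In the \emph{Schr\"odinger case} we let $Sf=e^{it\Delta}f$ and $\beta=2/d$, we write $\|\cdot\|$ for the norm of $L^2(\R^d)$, and we set
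\[
\G=\{e^{a|x|^2+v\cdot x+c}:\ a,c\in\C,\ v\in\C^d,\ \operatorname{Re}a<0\}.
\]
In the \emph{wave case} we let $Sf=e^{it\sqrt{-\Delta}}f$ and $\beta=2/(d-1)$, we write $\|\cdot\|$ for the norm of $\dot H^{1/2}(\R^d)$, and we set
\[
\G=\{f:\ \widehat f(\xi)=|\xi|^{-1}e^{a|\xi|+v\cdot\xi+c},\ a,c\in\C,\ v\in\C^d,\ |\operatorname{Re}v|<-\operatorname{Re}a\}.
\]
In both cases $\alpha=1+\beta$ and $p=2\alpha$. For $f\neq0$ define
\[
\Phi(f)=\frac{\|Sf\|_{L^p(\R^{d+1})}^p}{\mathbf A(d)\|f\|^p},\qquad
\delta(f)=\inf_{g\in\G}\frac{\|f-g\|}{\|f\|},
\]
where $\mathbf A(d)$ is the constant for which $\Phi=1$ on $\G$. By Strichartz's theorem \cite{S}, $\Lambda=\sup\Phi$ is finite. A maximiser is a function with $\Phi(f)=\Lambda$, and the conjectures assert that $\G$ is the set of maximisers. Notice that
\[
1-\delta(f)^2=\sup_{g\in\G}\frac{|\langle f,g\rangle|^2}{\|f\|^2\|g\|^2}
\]
is the largest proportion of the mass of $f$ lying along a single element of $\G$.

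The closest earlier result is due to Gon\c{c}alves--Negro \cite{GN} (see Theorem 1.2 there, and the half-wave version of Theorem 1.1). In both cases, for each $d\geq2$ there are $\delta_d,c_d>0$ such that
\begin{equation}\label{local}
\Phi(f)\leq1-c_d\,\delta(f)^2\quad\text{whenever }\delta(f)<\delta_d.
\end{equation}
The constants depend on $d$ and are not explicit. Our main result is the following.

\begin{theorem}\label{main}
There is an absolute constant $\delta_0>0$ such that, in both cases and for every $d\geq2$, each maximiser $f$ with $\delta(f)\leq\delta_0$ belongs to $\G$. Further, in the Schr\"odinger case the conclusion holds with
\[
\delta_0^2=\tfrac35\quad\text{if }d=3,\qquad\qquad\delta_0^2=\tfrac23\quad\text{if }d=4.
\]
\end{theorem}

Taylor expansion, which is the source of \eqref{local}, does not reach either statement. The second variation at $\G$ gains only a multiple of $\delta^2/d$, and this has to absorb a remainder of size $\delta^p$ with $p-2$ comparable to $1/d$. The resulting radius decays faster than exponentially in $d$. We work instead with the Euler--Lagrange equation, and exploit the fact that after compactification the solution is holomorphic in the time variable.

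We stress that Theorem \ref{main} falls short of the conjectures, since we do not exclude maximisers far from $\G$. It reduces them to an estimate on a region which stays well away from the expected cases of equality.

\begin{cor}\label{reduction}
In either case, let $d\geq2$ and let $\delta_0$ be as in Theorem \ref{main}. Then $\G$ is the set of maximisers if and only if $\Phi(f)<1$ whenever $\delta(f)>\delta_0$.
\end{cor}

For instance, the case $d=4$ of \eqref{conj} would follow from any refined estimate $\Phi(f)\leq K(1-\delta(f)^2)^\theta$ with $\theta>0$ and $K\leq3^\theta$. Refinements in this spirit, with unspecified constants, underlie the profile decomposition of B\'egout--Vargas \cite{BV}.

Theorem \ref{main} concerns maximisers only. Our last result applies to all data, and gives explicit constants in \eqref{local} in four spatial dimensions.

\begin{prop}\label{explicit}
For every nonzero $f\in L^2(\R^4)$,
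\[
\|e^{it\Delta}f\|_{L^3(\R^{4+1})}^3\leq\frac29\Big(1-\frac{11}{36}\delta(f)^2+3\,\delta(f)^3\Big)\|f\|_{L^2(\R^4)}^3 .
\]
In particular, \eqref{conj} holds when $d=4$ and $\delta(f)\leq\frac1{10}$.
\end{prop}

Sharp space-time estimates have a large literature, surveyed in \cite{FO} and \cite{NOT}. For other approaches to the even exponents see \cite{BBCH} and \cite{C}, and for the existence of maximisers see \cite{K}, \cite{NOST} and \cite{Sh}. Gon\c{c}alves--Negro--Oliveira e Silva \cite{GNO} compute the spectral gap of the second variation for mixed norms and obtain effective stability estimates when $d\leq2$. The conjecture \eqref{conj} is also the hypothesis under which Frank--Lieb--Sabin \cite{FLS} obtain maximisers for the Stein--Tomas inequality. Finally, we borrow from the dimension-free stability theory of the Sobolev inequality \cite{DEFFL} the idea of splitting a perturbation according to its size and using hypercontractivity on its low modes.

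\section{Proof of Theorem \ref{main}}

\subsection{Preliminaries}
We use the compactifications of \cite{GN}; for the lens transform see also \cite[Section 2]{GNO}. They identify the space of data with an orthogonal sum $\mathcal H=\bigoplus_{n\geq0}H_n$ of spaces of functions on a probability space $(X,\gamma)$.

In the Schr\"odinger case we divide the data by $e^{-|x|^2/2}$. Then $\mathcal H$ is $L^2(\pi^{-d/2}e^{-|x|^2}\mathrm{d}x)$, the space $H_n$ is spanned by the Hermite polynomials of degree $n$, and
\[
X=\R^d,\qquad\mathrm{d}\gamma=(\alpha/\pi)^{d/2}e^{-\alpha|x|^2}\dd x .
\]
In the wave case the Penrose transform gives $X=\mathbb S^d$ with its normalised measure. Here $H_n$ consists of the spherical harmonics of degree $n$, with $\|h\|^2=(1+n\beta)\|h\|_{L^2(\gamma)}^2$ on $H_n$.

In both cases the constant function $1$ has norm one and belongs to $\G$. For $f=\sum f_n$ with $f_n\in H_n$ we have
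\[
\Phi(f)=\frac1{\|f\|^p}\int|Ef|^p\dd\nu,\qquad Ef(t,x)=\sum_{n\geq0}e^{int}f_n(x),\qquad\mathrm{d}\nu=\frac{\mathrm{d}t}{2\pi}\dd\gamma(x),
\]
where $t\in[0,2\pi]$. We write $\|\cdot\|_q$ for the norm of $L^q(\nu)$. The tangent space of $\G$ at $1$ is the complex subspace
\[
\mathcal T=H_0\oplus H_1\oplus\C\,(|x|^2-\tfrac d2)\qquad\text{or}\qquad\mathcal T=H_0\oplus H_1,
\]
respectively.

Normalised elements of $\G$ tend weakly to zero as their parameters $a,v$ leave compact sets. Hence any $f$ with $\delta(f)<1$ has a nearest point in $\G$; see \cite[Section 2]{GN}. After applying a symmetry and multiplying by a scalar, we may suppose that this point is $1$. Thus
\begin{equation}\label{normal}
f=1+h,\qquad h\perp\mathcal T,\qquad\rho:=\|h\|^2,\qquad\delta(f)^2=\frac\rho{1+\rho}.
\end{equation}

In the Schr\"odinger case put $b=d/2=1/\beta$. Then $H_n=\bigoplus_{2k+\ell=n}H_{k,\ell}$, where $H_{k,\ell}$ consists of the functions $L_k^{(\ell+b-1)}(|x|^2)Y(x)$ with $Y$ a homogeneous harmonic polynomial of degree $\ell$. The images of these spaces under $E$ are mutually orthogonal in $L^2(\nu)$. On $H_{k,\ell}$ we have $\|Eg\|_2^2=\mu_{k,\ell}\|g\|^2$, where
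\begin{equation}\label{mu}
\mu_{k,\ell}=\alpha^{-2k-\ell}\sum_{j=0}^k\binom kj\binom{k+\ell+b-1}{j}\beta^{2j}.
\end{equation}
These are the numbers which govern the second variation in \cite{GN} and \cite{GNO}. To obtain \eqref{mu}, rescale $x$ and use the multiplication formula
\[
L_k^{(a)}(s/\alpha)=\alpha^{-k}\sum_{j=0}^k\binom{k+a}{j}\beta^jL_{k-j}^{(a)}(s),
\]
together with the fact that the $L_k^{(a)}$ are orthogonal for $s^ae^{-s}\dd s$ with squared norms $\Gamma(a+1)\binom{k+a}{k}$. We need a bound which improves with the degree and is uniform in $d$.

\begin{lemma}\label{spectral}
In both cases, $\|Eg\|_2\leq\|g\|$ for $g\in\mathcal H$, and $\|Eg\|_4\leq3^{n/2}\|g\|$ for $g\in H_n$. Moreover, there are absolute constants $c_0,\beta_0>0$ such that if $\beta\leq\beta_0$, then
\begin{equation}\label{gap}
\|g\|^2-\alpha\|Eg\|_2^2\geq c_0\min(n\beta,1)\|g\|^2\qquad\text{for }g\in H_n\cap\mathcal T^\perp .
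\end{equation}
\end{lemma}

\begin{proof}
In the wave case the $L^2$ bound is clear, and \eqref{gap} holds since
\[
1-\frac{1+\beta}{1+n\beta}\geq\frac14\min(n\beta,1)\qquad\text{for }n\geq2.
\]

In the Schr\"odinger case set
\[
\Pi_m=\alpha^{-m}\max_{j\geq0}\Big|\binom{m+b-1}{j}\Big|\beta^j .
\]
Then $\mu_{k,\ell}\leq\Pi_{k+\ell}$ by \eqref{mu}, and $\Pi_m$ is nonincreasing by Pascal's rule. Comparing consecutive terms shows that $\Pi_0=1$, which gives the $L^2$ bound. It also shows that $\Pi_m=\alpha^{-m}(1+(m-1)\beta)$ for $1\leq m\leq b$.

If $n=2k+\ell>b/4$, then $k+\ell>b/8$, and so
\[
\alpha\mu_{k,\ell}\leq\alpha\Pi_{\lceil b/8\rceil}\longrightarrow\tfrac98e^{-1/8}<1\qquad\text{as }\beta\to0 .
\]
If $n\leq b/4$, the sum in \eqref{mu} is at most $(1+\frac54\beta)^k\leq\alpha^{5k/4}$. When $n\geq2$ and $(k,\ell)\neq(1,0)$, this yields
\[
\alpha\mu_{k,\ell}\leq\alpha^{1-n+5k/4}\leq\alpha^{-n/8}.
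\]
These two estimates prove \eqref{gap}.

Finally, a polynomial $P$ of degree at most $n$ satisfies $\|P\|_{L^4}\leq3^{n/2}\|P\|_{L^2}$ for every Gaussian measure \cite[Theorem 5.10]{J}. For homogeneous $P$, polar coordinates and H\"older's inequality in the radial variable transfer this to the sphere. The $L^4$ bound therefore follows from the $L^2$ bound.
\end{proof}

Holomorphy in time enters through the following form of the classical Hardy--Stein identity \cite{St}.

\begin{lemma}\label{green}
Let $h\perp1$ and $Z=Eh$. There is an absolutely continuous positive measure $M$ on $\C$ such that
\[
\int\varphi(Z)\dd\nu=\varphi(0)+\frac14\int_\C\Delta\varphi\dd M
\]
whenever $\varphi:\C\to\R$ has locally Lipschitz gradient and $|\nabla^2\varphi(w)|\leq C_\varphi(1+|w|)^{2\beta}$ almost everywhere. In particular, $M(\C)=\|Z\|_2^2$.
\end{lemma}

\begin{proof}
Since $Z\in L^p(\nu)$, for almost every $x$ the function $Z_x(z)=\sum_{n\geq1}h_n(x)z^n$ belongs to the Hardy space $H^p$ of the unit disc. Let $M$ be the image of
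\[
\frac2\pi|Z_x'(z)|^2\log\frac1{|z|}\dd^2z\dd\gamma(x)
\]
under $(z,x)\mapsto Z_x(z)$. It is absolutely continuous by the change of variables formula. For $r<1$, Green's formula gives
\[
\int_0^{2\pi}\varphi(Z_x(re^{it}))\frac{\mathrm{d}t}{2\pi}=\varphi(0)+\frac1{2\pi}\int_{|z|<r}(\Delta\varphi)(Z_x)|Z_x'|^2\log\frac r{|z|}\dd^2z .
\]
Integrate in $x$ and let $r\to1$. The left side converges because $Z_x(re^{it})\to Z$ in $L^p(\nu)$. For $\varphi=|w|^2$ and $\varphi=|w|^p$ the right side converges monotonically. This shows that $(1+|w|)^{2\beta}\in L^1(M)$, and the general case follows by dominated convergence.
\end{proof}

For the rest of this section, $f$ is a maximiser normalised as in \eqref{normal}, and we suppose that $\rho>0$. We write
\[
Z=Eh,\qquad U=1+Z,\qquad A=\|Z\|_2^2,\qquad\kappa=\Lambda(1+\rho)^\beta,
\]
and let $M$ be the measure from Lemma \ref{green}. Since $\Lambda\geq1$,
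\begin{equation}\label{kappa}
\kappa\geq(1+\rho)^\beta,\qquad\int|U|^p\dd\nu=\kappa(1+\rho).
\end{equation}
For all $g\in\mathcal H$, the Euler--Lagrange equation and H\"older's inequality give, respectively,
\begin{align}
\int|U|^{2\beta}U\,\overline{Eg}\dd\nu&=\kappa\langle f,g\rangle,\label{EL}\\
\int|U|^{2\beta}|Eg|^2\dd\nu&\leq\kappa\|g\|^2.\label{weighted}
\end{align}

\subsection{The case of general $d$}
In this subsection $C$ denotes an absolute constant, which may change from line to line. We first assume that $\beta\leq\min(\beta_0,\frac1{10})$ and $\rho\leq1$, and we put $\eta=\beta+\rho$. Define $R$ by
\[
|1+w|^{2\beta}(1+w)=1+\alpha w+\beta\bar w+R(w),
\]
so that $R(w)=(|1+w|^{2\beta}-1)(1+w)-\beta(w+\bar w)$. Considering separately the ranges $|w|\leq\frac12$, $\frac12<|w|\leq e^2$ and $|w|>e^2$, we find that
\begin{align}
|R(w)|&\leq C\beta|w|^2&&\text{for all }w,\label{R1}\\
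|R(w)|&\leq C\beta|1+w|^{1+2\beta}\min(\log|w|,1/\beta)&&\text{for }|w|>e^2.\label{R2}
\end{align}
Taking $g=1$ in \eqref{EL} and using \eqref{R1} gives
\begin{equation}\label{kappa2}
\kappa\leq1+C\beta\rho .
\end{equation}

The main step is to show that little of $h$ lives on the set
\[
\Omega=\{|Z|>e^2\}.
\]

\begin{lemma}\label{tail}
We have $\displaystyle\int_\Omega|U|^p\dd\nu\leq C\eta\rho$.
\end{lemma}

\begin{proof}
We compare $f$ with the competitors $\zeta+h$, where $|\zeta|=\frac12$. Since $f$ is a maximiser and $\Lambda\geq1$,
\[
\int\big(|1+Z|^p-|\zeta+Z|^p\big)\dd\nu\geq(1+\rho)^\alpha-(\tfrac14+\rho)^\alpha .
\]
Let $\omega$ be the harmonic measure of the disc $\{|\zeta|<\frac12\}$ at the point $\frac14$, and set
\[
D(w)=|1+w|^{2\beta}-\int|\zeta+w|^{2\beta}\dd\omega(\zeta).
\]
We apply Lemma \ref{green}, noting that $\frac14\Delta|\zeta+w|^p=\alpha^2|\zeta+w|^{2\beta}$, and average over $\omega$. This gives
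\begin{equation}\label{Dlower}
\alpha^2\int D\dd M\geq\alpha\int_0^\rho\big((1+s)^\beta-(\tfrac14+s)^\beta\big)\dd s\geq\beta\rho\,4^{-\beta}\log\frac{4+4\rho}{1+4\rho}.
\end{equation}

On the circle $|\zeta|=\frac12$ we have $|\zeta+w|=2|\frac14+\zeta\bar w|$. The powers of order $2\beta$ of both expressions are subharmonic in $\zeta$, and hence
\[
\int|\zeta+w|^{2\beta}\dd\omega(\zeta)\geq\max\big(|w+\tfrac14|^{2\beta},\,4^{-\beta}|1+w|^{2\beta}\big).
\]
The second term in the maximum gives $D(w)\leq25^\beta\beta\log4$ for $|w|\leq4$. The first term and the mean value theorem give $D(w)\leq\frac12\,25^\beta\beta$ for $|w|>4$. Since $M(\C)=A$, it follows from \eqref{Dlower} that
\[
A\log4-(\log4-\tfrac12)\,M\{|w|>4\}\geq\rho\,(\log4-C\eta).
\]
As $A\leq\rho$, we conclude that
\begin{equation}\label{mass}
\rho-A\leq C\eta\rho\qquad\text{and}\qquad M\{|w|>4\}\leq C\eta\rho .
\end{equation}

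Lemma \ref{green} with $\varphi(w)=(|w|-4)_+^2$ now yields
\[
\int_\Omega|U|^2\dd\nu\leq C\int(|Z|-4)_+^2\dd\nu\leq C\,M\{|w|>4\}\leq C\eta\rho .
\]
To pass to the exponent $p$, observe that $|U|^p-\alpha|U|^2+\beta\geq0$ by convexity. By \eqref{kappa}, \eqref{kappa2} and \eqref{mass}, its integral is
\[
(\kappa-1)(1+\rho)+\rho-\alpha A\leq C\eta\rho .
\]
Restricting this integral to $\Omega$ and adding $\alpha$ times the preceding estimate proves the lemma.
\end{proof}

We next test \eqref{EL} against
\[
g=\sum_{n\geq2}\frac{h_n}{\min(n,1/\beta)},\qquad G=Eg.
\]
Both $Z$ and $G$ have only positive time frequencies, so $\int\overline G\dd\nu=\int\overline Z\,\overline G\dd\nu=0$. Each $h_n$ is orthogonal to $\mathcal T$ and $\kappa\geq1$, so \eqref{gap} gives
\begin{equation}\label{lower}
\int R(Z)\overline G\dd\nu=\sum_{n\geq2}\frac{\kappa\|h_n\|^2-\alpha\|Eh_n\|_2^2}{\min(n,1/\beta)}\geq c_0\beta\rho .
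\end{equation}

Let $N$ be an integer with $2\leq N\leq1/\beta$, and split $G=G_{\leq N}+G_{>N}$ according to the degree. By Lemma \ref{spectral},
\[
\|G_{\leq N}\|_4\leq C3^{N/2}\rho^{1/2},\qquad\|G_{>N}\|_2\leq N^{-1}\rho^{1/2}.
\]
Outside $\Omega$ we have $|R(Z)|\leq C\beta\min(|Z|^{3/2},|Z|)$ by \eqref{R1}. H\"older's inequality therefore gives
\begin{equation}\label{bulk}
\int_{\Omega^c}|R(Z)||G|\dd\nu\leq C\beta\rho\,\big(3^{N/2}\rho^{1/4}+N^{-1}\big).
\end{equation}

On $\Omega$ we use the following estimate, which is of the same nature as Feissner's higher order logarithmic Sobolev inequalities \cite{Fe}. Put $L=\min(\log|Z|,1/\beta)$.

\begin{claim}\label{logclaim}
We have $\displaystyle\int_\Omega|U|^{2\beta}L^2|G|^2\dd\nu\leq C\rho$.
\end{claim}

Granting the claim for now, \eqref{R2}, the Cauchy--Schwarz inequality and Lemma \ref{tail} give
\[
\int_\Omega|R(Z)||G|\dd\nu\leq C\beta\Big(\int_\Omega|U|^p\dd\nu\Big)^{\frac12}\Big(\int_\Omega|U|^{2\beta}L^2|G|^2\dd\nu\Big)^{\frac12}\leq C\beta\rho\,\eta^{1/2}.
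\]
Combining this with \eqref{lower} and \eqref{bulk}, and dividing by $\beta\rho$, we obtain
\[
c_0\leq C\big(3^{N/2}\rho^{1/4}+N^{-1}+(\beta+\rho)^{1/2}\big).
\]
Fix $N\geq2$ so that $C/N<c_0/2$. The last inequality then fails when $\beta\leq\beta_1$ and $\rho\leq\rho_1$, for suitable absolute constants $0<\beta_1\leq\min(\beta_0,\frac1{10},\frac1N)$ and $\rho_1>0$. Thus for $\beta\leq\beta_1$ no maximiser has $0<\rho\leq\rho_1$.

Only finitely many dimensions have $\beta>\beta_1$. In each of them, \eqref{local} shows that a maximiser with $\delta(f)<\delta_d$ has $\delta(f)=0$, because $\Phi(f)\geq1$. This proves the first assertion of Theorem \ref{main}, subject to the claim.

\begin{proof}[Proof of Claim \ref{logclaim}]
The part of $g$ of degree $n\geq1/\beta$ has norm at most $\beta\rho^{1/2}$, and $L\leq1/\beta$. Its contribution is at most $C\rho$ by \eqref{weighted} and \eqref{kappa2}.

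It remains to treat $g'=\sum_{n<1/\beta}h_n/n$. We decompose $\Omega$ into the sets
\[
\Omega_j=\{2^j<\log|Z|\leq2^{j+1}\},\qquad j\geq1,
\]
on which $L^2\leq4^{j+1}$. On $\Omega_j$ we split $g'$ at the degree $2^{j-1}$. By \eqref{weighted}, the high degrees contribute at most
\[
C\sum_{j\geq1}4^j\sum_{n>2^{j-1}}\frac{\|h_n\|^2}{n^2}\leq C\rho .
\]
For the low degrees, Chebyshev's inequality gives $\nu(\Omega_j)\leq e^{-2^{j+1}}$. Also $|U|^{2\beta}\leq Ce^{\frac25 2^j}$ on $\Omega_j$, since $\beta\leq\frac1{10}$. By the Cauchy--Schwarz inequality and the $L^4$ bound of Lemma \ref{spectral}, their contribution is at most
\[
C\sum_{j\geq1}4^j\,e^{\frac25 2^j}\,e^{-2^j}\,3^{2^{j-1}}\rho\leq C\rho,
\]
where the series converges because $\frac25+\frac12\log3<1$.
\end{proof}

\subsection{The Schr\"odinger case with $d=3$ or $d=4$}
Here we need a precise upper bound for $A$. Formula \eqref{mu} gives the following values of $\mu_{k,\ell}$, rounded upwards.
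\[
\begin{array}{c|ccccccc}
(k,\ell)&(2,0)&(1,1)&(3,0)&(2,1)&(0,2)&(1,2)&(2,2)\\ \hline
d=3&0.4656&0.4560&0.3944&0.3869&0.3600&0.3312&0.3059\\
d=4&0.5309&0.5186&0.4555&0.4445&0.4445&0.3951&0.3622
\end{array}
\]
Both $\mu_{0,\ell}$ and $\mu_{1,\ell}$ decrease in $\ell$, so the table controls all modes in $\mathcal T^\perp$ with $2k+\ell\leq6$. For the others, let $v(\theta)=(1+\beta e^{i\theta})/\alpha$, so that $|v|\leq1$. When $2k+\ell\geq7$, expanding in powers of $e^{i\theta}$ and using H\"older's inequality gives
\[
\mu_{k,\ell}=\alpha^{b-1}\int_0^{2\pi}|v|^{2k}v^{\ell+b-1}\frac{\mathrm{d}\theta}{2\pi}
\leq\alpha^{b-1}\Big(\int_0^{2\pi}|v|^8\frac{\mathrm{d}\theta}{2\pi}\Big)^{\frac{b+6}8}.
\]
The last integral equals $\alpha^{-8}\sum_j\binom4j^2\beta^{2j}$, which is less than $0.28$ if $d=3$ and less than $0.293$ if $d=4$. Hence $\mu_{k,\ell}<0.392$ and $\mu_{k,\ell}<0.44$, respectively. In summary, every mode in $\mathcal T^\perp$ other than $(2,0)$ and $(1,1)$ is bounded by the entry for $(3,0)$.

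The two exceptional modes cannot carry much mass, because $1$ is a nearest Gaussian to $f$.

\begin{lemma}\label{second}
The components of $h$ in $H_{1,1}$ and $H_{2,0}$ satisfy
\[
\|h_{1,1}\|^2+2\|h_{2,0}\|^2\leq\frac d{d+2}.
\]
\end{lemma}

\begin{proof}
The Bargmann transform identifies $\mathcal H$ with the space of entire functions of $z\in\C^d$ in which the monomials are orthogonal and $\|z^m\|^2=m!$. Write $q=z\cdot z$. Then $H_{k,\ell}$ becomes $q^k$ times the harmonic polynomials of degree $\ell$. If $P$ lies in the span of $z_1,\dots,z_d,q$, then $e^{sP}\in\G$ for small $s\in\C$.

Since $1$ is a nearest point, $|\langle e^{sP},f\rangle|\leq\|e^{sP}\|$. On the other hand,
\[
\langle e^{sP},f\rangle=1+\tfrac12s^2\langle P^2,h\rangle+O(|s|^3),\qquad\|e^{sP}\|^2=1+|s|^2\|P\|^2+O(|s|^3).
\]
It follows that $|\langle P^2,h\rangle|\leq\|P\|^2$. By polarisation, $|\langle PP',h\rangle|\leq\|P\|\|P'\|$ for all $P,P'$ in this span. Taking $P'=q$, we get
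\[
\sum_{j=1}^d|\langle qz_j,h\rangle|^2+\frac{|\langle q^2,h\rangle|^2}{\|q\|^2}\leq\|q\|^2 .
\]
The lemma follows, since $\|q\|^2=2d$, $\|qz_j\|^2=2(d+2)$ and $\|q^2\|^2=8d(d+2)$.
\end{proof}

Combining Lemma \ref{second} with the bounds for $\mu_{k,\ell}$, we obtain
\begin{equation}\label{Aupper}
A\leq\begin{cases}
\min(0.4656\rho,\ 0.3944\rho+0.037)&\text{if }d=3,\\
\min(0.5309\rho,\ 0.4555\rho+0.043)&\text{if }d=4.
\end{cases}
\end{equation}

For a lower bound, take $\varphi(w)=|1+w|^{2\beta}\operatorname{Re}(1+w)$. This is admissible in Lemma \ref{green} since $2\beta\geq1$, and
\[
\tfrac14\Delta\varphi(w)=\alpha\beta|1+w|^{2\beta-2}\operatorname{Re}(1+w)\leq\alpha\beta|1+w|^{2\beta-1}.
\]
By \eqref{EL} with $g=1$ we have $\int\varphi(Z)\dd\nu=\kappa$. Hence
\begin{equation}\label{key}
\kappa-1\leq\alpha\beta\int|1+w|^{2\beta-1}\dd M(w).
\end{equation}

When $d=4$ we have $2\beta=1$, so \eqref{key} and \eqref{kappa} give
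\[
\sqrt{1+\rho}-1\leq\tfrac34A .
\]
The left side is concave in $\rho$ and vanishes at $0$. It exceeds $0.414$ at $\rho=1$ and $0.732$ at $\rho=2$. The first bound in \eqref{Aupper} gives $\frac34A\leq0.399\rho$, which excludes $0<\rho\leq1$. The second bounds $\frac34A$ by an affine function which is less than $0.374$ at $\rho=1$ and less than $0.716$ at $\rho=2$, and this excludes $1\leq\rho\leq2$. Therefore $\rho>2$, that is, $\delta(f)^2>\frac23$.

When $d=3$, Lemma \ref{green} and \eqref{kappa} give $\alpha^2\int|1+w|^{4/3}\dd M=\kappa(1+\rho)-1$. H\"older's inequality in \eqref{key} then yields
\[
(\kappa-1)^4\leq\frac{400}{729}A^3\big(\kappa(1+\rho)-1\big).
\]
The quotient $(\kappa-1)^4/(\kappa(1+\rho)-1)$ increases with $\kappa\geq1$, and $\kappa\geq(1+\rho)^{2/3}$. Consequently $A/\rho\geq\psi(\rho)$, where
\[
\psi(\rho)^3=\frac{729}{400}\Big(\frac{(1+\rho)^{2/3}-1}{\rho}\Big)^4\Big(\frac{(1+\rho)^{5/3}-1}{\rho}\Big)^{-1}.
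\]
The first difference quotient decreases and the second increases, so $\psi$ is decreasing. On each interval below we bound $\psi$ by its value at the right endpoint, and we bound $A/\rho$ using \eqref{Aupper}.
\[
\begin{array}{c|cccc}
\rho&(0,0.9]&[0.9,1.3]&[1.3,1.4]&[1.4,1.5]\\ \hline
\psi(\rho)\geq&0.473&0.437&0.429&0.422\\
A/\rho\leq&0.466&0.436&0.423&0.421
\end{array}
\]
Every column is a contradiction. Therefore $\rho>\frac32$, that is, $\delta(f)^2>\frac35$. This completes the proof of Theorem \ref{main}. \qed

The argument of this subsection used only \eqref{kappa} and \eqref{EL}. Its conclusion thus holds for every critical point of $\Phi$ with $\Phi(f)\geq1$, on setting $\kappa=\Phi(f)(1+\rho)^\beta$.

\section{Proof of Corollary \ref{reduction}}

Maximisers exist in every dimension, by Shao \cite{Sh} in the Schr\"odinger case and by Negro--Oliveira e Silva--Stovall--Tautges \cite{NOST} in the wave case. Suppose that $\Phi(f)<1$ whenever $\delta(f)>\delta_0$. Every maximiser has $\Phi(f)\geq1$, so it has $\delta(f)\leq\delta_0$ and lies in $\G$ by Theorem \ref{main}. It follows that $\Lambda=1$ and that $\G$ is exactly the set of maximisers. Conversely, if $\G$ is the set of maximisers, then $\Phi<1$ off $\G$. \qed

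\section{Proof of Proposition \ref{explicit}}

Here $d=4$, $p=3$ and $\mathbf A(4)=\frac29$. We first show that $\Lambda\leq3$. Beckner's sharp Hausdorff--Young inequality \cite{B} gives
\[
\|e^{it\Delta}\|_{L^{3/2}(\R^4)\to L^3(\R^4)}\leq\Big(\frac3{16\pi|t|}\Big)^{2/3}.
\]
By Lieb's sharp Hardy--Littlewood--Sobolev inequality \cite{L}, convolution with $|t|^{-2/3}$ maps $L^{3/2}(\R)$ to $L^3(\R)$ with norm $\pi^{1/6}\Gamma(\frac16)/\Gamma(\frac23)<4.98$. The usual $TT^*$ argument now gives
\[
\frac29\Lambda\leq\frac3{16\pi}(4.98)^{3/2}<\frac23,
\]
as required. In particular the proposition holds if $\delta(f)=1$.

Otherwise write $\delta=\delta(f)$ and $c=\sqrt{1-\delta^2}$. Rescaling \eqref{normal}, we may suppose that $f=c+h$ with $h\perp\mathcal T$ and $\|h\|=\delta$. Let $M$ be the measure associated with $Z=Eh$. By the bounds on $\mu_{k,\ell}$ above, its total mass is at most $\mu_{2,0}\delta^2=\frac{43}{81}\delta^2$. Applying Lemma \ref{green} to $|c+w|^3$ and to $|w|^3$, we obtain
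\[
\Phi(f)=c^3+\frac94\int|c+w|\dd M\leq c^3+\frac94c\,M(\C)+\int|Z|^3\dd\nu\leq c\Big(1+\frac7{36}\delta^2\Big)+3\delta^3 .
\]
Since $c\leq1-\frac12\delta^2$, the right side is at most $1-\frac{11}{36}\delta^2+3\delta^3$. This is at most $1$ when $\delta\leq\frac1{10}$. \qed

\end{document}
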